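# Cycling chaos: its stability index and infinitely many stable periodic orbits at resonance in a map model of magnetoconvection

Claude

*Autonomous unpublished manuscript*

## Abstract

Ashwin and Rucklidge derived a map that models a robust heteroclinic cycle between chaotic sets in magnetoconvection. By averaging over the chaos, they predicted that the cycle attracts between a blowout bifurcation and a resonance. We analyse their map without approximation.

We prove that attraction is decided by an index involving both the natural measure and one particular orbit, the separatrix. This index equals theirs for almost every value of the Lorenz parameter, but their criterion fails on a dense set of values.

At the resonance, infinitely many hyperbolic stable periodic orbits coexist for almost every Lorenz parameter. On both sides of the resonance, the longest sustained time between switches grows like the inverse square of the distance from it, with a chi-squared limit law. We verify our hypotheses near the original parameter values.

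## 1. Introduction

Symmetry forces a system to have invariant subspaces, and connections within these can survive symmetric perturbations. This gives robust heteroclinic cycles between equilibria [8], and also between chaotic sets, which Dellnitz *et al.* [7] named cycling chaos. For the simplest cycles between equilibria, stability is read from a ratio of eigenvalues. A chaotic set carries many invariant measures with different Liapunov exponents, and it is not obvious which of them a nearby trajectory will see. Ashwin [1] studied this question for skew products.

Ashwin and Rucklidge [3] found cycling chaos in a model of magnetoconvection that is not a skew product, and reduced the model to a map. As a parameter $\beta$ decreases, a Lorenz attractor undergoes a blowout bifurcation [11] and an attracting cycle appears. The cycle stops attracting at a resonance, where an index $\rho$ passes through one. They obtained $\rho$ by treating the chaotic set as an equilibrium and tested it by simulation. They also suggested that attractors of long period branch from the resonance.

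Later work showed that it matters how trajectories enter the chaotic set. In a *phase-resetting* cycle they enter along one orbit, which we call the separatrix. Ashwin, Rucklidge and Sturman [4] exhibited an infinite family of stable periodic orbits where one such cycle loses stability. With Field [2], they conjectured that stable periodic orbits are the typical outcome. For the map of [3], they found resetting near the resonance, and stable periodic orbits of arbitrarily long period close to it [5]. The idea that the separatrix controls these orbits is theirs. As far as we know, these studies rest on approximations and numerical evidence.

In this paper we prove the scenario of [3] for the map, and correct it. A trajectory follows the separatrix for a time proportional to the logarithm of its distance from the cycle, and then moves freely. Both stages enter the true index. We then prove the conjecture of [2] for this map, in a strong form: for almost every Lorenz parameter, infinitely many stable periodic orbits coexist at the resonance itself. We also obtain a scaling law for the nearby attractors.

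One of our tools is an invariance principle along the separatrix. Schnellmann [15] proved such a result for families with bounded derivative, using the block method of Philipp and Stout [12]. The Lorenz map has unbounded derivative, so we prove what we need, following the same strategy.

Section 2 sets out the model and Section 3 states the results. Section 4 treats the Lorenz map. Sections 5 and 6 analyse the stability of the cycle and the resonance, and Section 7 discusses what remains open.

## 2. A map model for magnetoconvection

### 2.1 Symmetries and form of the map

The map of [3] acts on amplitudes $(x_0,x_2,y_0,y_2)$ and has two conjugate invariant subspaces $P_x$ and $P_y$. We factor out the sign changes and the exchange of these subspaces. Near $P_x$, put $x=\pm x_0$, $a=\log|y_0|$ and $b=\log|y_2|$. Write
$$\xi=\log|x|,\qquad k=-\kappa,\qquad \gamma_i=\log C_i\ \ (i\ge2),\qquad f(x)=k+C_1|x|^{\delta_1}.$$
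The map is
$$(x,a,b)\mapsto\big(f(x),\ a+\gamma_2+\delta_2\xi,\ b+\gamma_3+\delta_3\xi\big)\quad\text{if }a\le\xi,\tag{1}$$
$$(x,a,b)\mapsto\big(k+e^{\gamma_6+\delta_1a+\delta_6b},\ \gamma_4+\xi+\delta_2a+\delta_4b,\ \gamma_5+\delta_3a+\delta_5b\big)\quad\text{if }a>\xi.\tag{2}$$
Step (2) is a switch to the other subspace. The formulae for the exponents in [3] amount to
$$\delta_1=r(1+\delta_6),\quad\delta_2=\beta\delta_5-1,\quad\delta_3=r(1+\delta_5),\quad\delta_4=\beta\delta_5/r.\tag{3}$$
We assume that $r,\delta_5,\delta_6>0$, that $\delta_1,\delta_5<1$, that $\delta_5\ne\delta_6$, that $0<\beta\delta_5<1$, and that $C_1,\gamma_2,\gamma_3<0$.

### 2.2 Hypotheses

The *separatrix* is the orbit $p_n=f^n(k)$. Put $D_n=(f^n)'(k)$, with $1/D_n=0$ after the separatrix has hit $0$, and put $S_n(x)=\sum_{j<n}\log|f^j(x)|$.

Let $k$ range over a compact interval $K\subset(0,\alpha)$, where $\alpha<1$, and let $I=[-\alpha,\alpha]$. We assume the following on $K$.

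- **(H1)** $-k<f(k)<0$ and $f(I)\subset I$. There is $\lambda>1$ with $|(f^n)'|\ge\lambda^n/C$ on $I$, uniformly in $k$.
- **(H2)** Every subinterval of $I$ has a forward image containing the *core* $[f(k),k]$.
- **(H3)** $T(k)=\sum_{j\ge0}1/D_j\ne0$.

Then $f$ has a unique invariant density $h$, which gives the natural measure (Lemma 4). Define
$$m=\int h\log|x|\,dx,\qquad\Lambda_e=\gamma_2+\delta_2m,\qquad\Lambda_c=\gamma_3+\delta_3m,$$
$$\chi=\log|C_1\delta_1|+(\delta_1-1)m,\qquad\rho=\delta_5-\delta_4\Lambda_c/\Lambda_e.$$
Here $\Lambda_e$ and $\Lambda_c$ are the transverse exponents, $\chi>0$ is the exponent of $f$, and $\rho$ is the index of [3].

Suppose $m<\gamma_2$. Then $\Lambda_e>0$ exactly when $\beta<\beta_b$, and in that range $\rho>1$ exactly when $\beta>\beta_c$, where
$$\beta_b(m)=\frac{m-\gamma_2}{\delta_5m},\qquad\beta_c(m)=\frac{r(1-\delta_5)(m-\gamma_2)}{\delta_5(\gamma_3+2rm)}.$$
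Note that $\beta_c'(m)\ne0$. Our last hypothesis is used at the resonance.

- **(H4)** $m<\gamma_2$ and $\delta_6|\Lambda_c|>(1-\delta_5)\chi$. At $\beta=\beta_c$ we have $\gamma_2+\delta_2\log\alpha>0$.

### 2.3 The original parameter values

In [3], $k=0.014072$, $C_1=-0.1245$, $C_2=0.272$, $C_3=0.16791$, $\delta_1=0.42038$, $\delta_3=0.43344$, $\delta_5=0.20164$ and $\delta_6=0.16543$. We check the hypotheses by direct substitution. The inequalities are strict, so they hold on an interval $K$ about this $k$.

In the variable $z=x/k$, the map $f$ becomes $g(z)=1-A|z|^{\delta_1}$ with $A=1.47373$. Take $I$ to be $|z|\le1.001$.

For $|z|\le0.48$ we have $|g'|>0.94$ and $|zg(z)|<0.052$, so
$$|(g^2)'|=(A\delta_1)^2|zg(z)|^{\delta_1-1}>2.1.$$
Elsewhere in $I$ we have $|g'|>0.619$ and $|g|<0.48$. Splitting an orbit into blocks of length two or three gives
$$|(g^n)'|\ge0.58\times1.29^{\lfloor n/3\rfloor},\qquad\sum_{n\ge1}1/|(g^n)'|<18.$$
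This proves (H1).

For (H2), let $z_*\in(0.220,0.221)$ be the fixed point. Every interval has an image containing $0$. Let $\epsilon$ be the length of the longer side of such an image. If $\epsilon\ge z_*$, the next image contains $[z_*,1]$, which covers the core three steps later. If $\epsilon<z_*$, the next image has length at least $A\epsilon^{\delta_1}>3.52\epsilon$. The next image that contains $0$ is then longer than the previous one by a factor of at least $0.58\times3.52/2>1$. So the first case eventually occurs.

For (H3), the values of $D_1,\dots,D_7$ are
$$-0.620,\ -0.592,\ -1.626,\ 1.506,\ 3.524,\ -3.524,\ -13.82.$$
The terms of $T$ up to $j=7$ sum to $-2.33$. The remainder has modulus less than $18/13.8$.

For (H4), $f^n$ has at most $2^n$ branches, so $0<\chi\le\log2$. Hence $-6.3<m<-5$. This gives $\delta_6|\Lambda_c|>0.65>(1-\delta_5)\log2$. It also gives $\beta_c<1.2$, so $\gamma_2+\delta_2\log\alpha>1$.

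Finally, $g^2(-0.05)<-0.05$ and $g^2(-0.1)>-0.1$. So there is a period-two orbit $\{z_1,z_2\}$ with $z_1\in(-0.1,-0.05)$, and
$$0.029<|z_1z_2|<0.045<z_*^2.$$
This orbit and the fixed point therefore have different averages of $\log|x|$. Both have exponent in $(0,\log 2)$, so the estimates for (H4) apply to their averages too.

## 3. Behaviour of the cycle

### 3.1 Cycling chaos

We take the phase space to be $x\in I$, $a<0$. An *exit* is a state with $a>\xi$, and its *depth* is $L=-b$. Let $L_j$ be the successive depths along an orbit, and let $n_j$ be the numbers of steps (1) between exits. The *basin* $\mathcal B$ of the cycle consists of the states whose orbits remain in the phase space, switch infinitely often and have $L_j\to\infty$.

Suppose the separatrix avoids $0$ and $S_n(k)/n$ has a finite limit $\hat m$. A hat on a quantity means that $m$ is replaced by $\hat m$. Put
$$\tau=\delta_6/\hat\chi,\qquad\theta=\tau\hat\Lambda_e/\delta_4.$$
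We will see that an orbit follows the separatrix for about $\tau L$ steps. If $\theta>1$, it switches before this stage ends. Define
$$\rho_*=\begin{cases}\hat\rho&\text{if }\theta>1,\\[2pt]\delta_5-\tau\hat\Lambda_c-(\delta_4-\tau\hat\Lambda_e)\Lambda_c/\Lambda_e&\text{if }\theta\le1\text{ and }\Lambda_e>0.\end{cases}\tag{4}$$
When $\hat\Lambda_e\ne0$, the second expression is $\theta\hat\rho+(1-\theta)\rho$.

**Theorem 1.** *Assume (H1) and (H2), and that $\hat m$ exists.*

*(a) If $\rho_*>1$, then $\mathcal B$ has positive Lebesgue measure. Among exits with $|y_2|<\epsilon$, the proportion outside $\mathcal B$ is $O(\epsilon^\zeta)$ for some $\zeta>0$. Almost every orbit in $\mathcal B$ has $n_{j+1}/n_j\to\rho_*$.*

*(b) If $\rho_*<1$, or if $\theta<1$ and $\Lambda_e<0$, then $\mathcal B$ has measure zero.*

### 3.2 Blowout

**Theorem 2.** *Assume (H1)–(H3) and $m<\gamma_2$.*

*(a) For almost every $k$ we have $\hat m=m$. For these $k$, the basin has positive measure for every $\beta\in(\beta_c,\beta_b)$, and measure zero for $\beta<\beta_c$ and for $\beta>\beta_b$. Every orbit in $\mathcal B$ accumulates on the whole Lorenz attractor.*

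*(b) For the constants of Section 2.3, there is a dense set of $k\in K$ for which the basin changes from zero to positive measure at a value $\beta_c(\hat m)\ne\beta_c(m)$.*

Part (a) confirms that the blowout creates an attractor containing the old one, which is the substance of set supercriticality in [3]. Part (b) shows that the words "almost every" cannot be removed.

### 3.3 Resonance

Let $\sigma^2$ be the asymptotic variance of $S_n$ under the natural measure. Consider the orbits whose depths are bounded and whose exits all lie in
$$\mathcal T=\{L\ge L_*,\ |\xi|\le3\log L\},$$
where $L_*=L_*(k)$ is large. Let $N_{\max}(k,\beta)$ be the supremum of $\limsup_jn_j$ over these orbits.

**Theorem 3.** *Assume (H1)–(H4).*

*(a) For almost every $k$, the map at $\beta=\beta_c$ has infinitely many hyperbolic stable periodic orbits, with periods and depths tending to infinity. The basin $\mathcal B$ has measure zero.*

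*(b) Let $k$ be uniformly distributed in $K$, and let $\beta=\beta_c+\epsilon$. As $\epsilon\to0$ from either side,*
$$\frac{\epsilon^2N_{\max}}{\sigma^2\beta_c'(m)^2}$$
*converges in distribution to the square of a standard normal variable.*

Hyperbolic orbits persist, so the number of stable periodic orbits tends to infinity as $\beta\to\beta_c$ from either side. The proof of (b) shows that $N_{\max}$ is asymptotically attained on an open set of orbits.

## 4. Statistics of the Lorenz map

From now on, $c$ and $C$ denote positive constants that may change from line to line.

### 4.1 A fixed parameter

On functions of bounded variation supported in $I$, define
$$\mathcal L_u\phi(y)=\sum_{f(x)=y}\frac{|x|^u\phi(x)}{|f'(x)|},\qquad\mathcal L=\mathcal L_0.$$

**Lemma 4.** *(i) There is $\vartheta<1$ such that, uniformly for $k\in K$ and small complex $u$,*
$$\mathcal L_u^n\phi=e^{nP(u)}\Pi_u\phi+O(\vartheta^n\|\phi\|_{BV}).$$
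*The function $P$ and the rank-one projection $\Pi_u$ are analytic in $u$. Moreover $\Pi_0\phi=h\int\phi$ and $P(u)=mu+\sigma^2u^2/2+O(u^3)$.*

*(ii) Both $m$ and $\sigma^2$ are Hölder continuous in $k$.*

*(iii) If the $p_j$ are distinct and non-zero, then $h$ is bounded below near $0$, and $\sigma>0$.*

*Proof.* (i) The weight $1/|(f^N)'|$ is continuous and vanishes at the turning points of $f^N$. It is a product of $N$ equicontinuous factors, each with boundedly many monotone pieces. Its variation on short intervals is therefore small, uniformly in $k$. With (H1), this gives a uniform Lasota–Yorke inequality, and hence quasi-compactness [14]. By (H2), the eigenvalue $1$ is simple and is the only one of modulus one.

Changing $k$ to $k'$ merely translates $\mathcal L\phi$, so it changes $\mathcal L\phi$ by at most $C|k-k'|\|\phi\|_{BV}$ in $L^1$. Under this condition and a uniform Lasota–Yorke inequality, a spectral gap is locally uniform in $k$ [10]. The weight $|x|^{1-\delta_1+u}$ is analytic in $u$ as an element of $BV$, so (i) follows by analytic perturbation.

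(ii) By telescoping, $\mathcal L^n\phi$ changes by at most $Cn|k-k'|\|\phi\|_{BV}$ in $L^1$. Together with (i), this shows that $h$ is Hölder in $L^1$. Put $G=\log|x|-m$, so that
$$\sigma^2=\int G^2h+2\sum_{n\ge1}\int G\,\mathcal L^n(Gh).$$
The functions $h$ and $\mathcal L^n(Gh)$ are uniformly bounded, and the latter decay exponentially. Since $G^2\in L^2$, the Cauchy–Schwarz inequality gives (ii).

(iii) The density $h$ is bounded below on some interval, and an iterate $f^N$ of this interval covers the core. Since $h=\mathcal L^Nh$, the density is locally bounded below on the core outside $F=\{p_0,\dots,p_{N-1}\}$.

If $\sigma=0$, then $G=v\circ f-v$ almost everywhere on the core, where $vh=\sum_{n\ge1}\mathcal L^n(Gh)\in BV$. So $v$ is locally bounded outside $F$. Letting $x\to0$ shows that $v$ is unbounded below near $p_0$. As $G$ is bounded above, the same holds near every $p_j$. Hence all the $p_j$ lie in the finite set $F$, a contradiction. ∎

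### 4.2 Varying the parameter

Differentiation in $k$ gives $p_n'=D_nT_n$, where $T_n=\sum_{j\le n}1/D_j$. The functions $T_n$ are continuous and converge uniformly to $T$. By (H3), there is $n_0$ such that $|p_n'|\asymp|D_n|$ for $n\ge n_0$.

If $j$ is the first index with $p_j(k)=0$, then $T_j=T\ne0$, so this zero is isolated. A relation $p_i=p_j$ cannot hold on an interval, since $|p_n'|\to\infty$. By analyticity, the hypothesis of Lemma 4(iii) therefore fails for only countably many $k$.

It is enough to prove statements about almost every $k$ on subintervals where $p_0,\dots,p_{n_0}$ do not vanish, so we assume this of $K$. An *$n$-cylinder* is a component of $\{k:p_j\ne0\text{ for }j<n\}$. For $n\ge n_0$ there are finitely many, each has length at most $C\lambda^{-n}$, and $p_n$ is monotone on each.

**Lemma 5.** *For almost every $k$, we have $|p_n|\ge n^{-2}$ for all large $n$.*

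*Proof.* Put $G_n=1/|D_n|$. Then $G_{n+N}=G_nH$, where $H(k)=1/|(f^N)'(p_n)|$. Fix $N$ so that $H\le1/8$.

Cut each $n$-cylinder into intervals $J$ whose images under $p_n$ have length $\eta$, apart from a shorter last one. On $J$, each of the $N$ factors of $H$ has at most $2^{N+1}$ monotone pieces. Each factor also has small oscillation if $\eta$ is small and $n$ is large. So we may assume $\operatorname{var}_JH\le1/8$.

On a full interval, $\inf_JG_n\le C|J|/\eta$. On a last interval, $\inf_JG_n=0$, unless $J$ ends at an end of $K$. Hence
$$\operatorname{var}G_{n+N}\le\tfrac18\operatorname{var}G_n+\tfrac18\sum_J\big(\operatorname{var}_JG_n+\inf_JG_n\big)\le\tfrac14\operatorname{var}G_n+C.$$
So $\operatorname{var}G_n$ is bounded.

The density of $p_n(k)$ is at most $C$ times the sum over cylinders of $\sup G_n$. This sum is bounded, because $G_n$ vanishes at the interior endpoints. The Borel–Cantelli lemma completes the proof. ∎

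Call $k_0$ *$n$-tame* if $|p_j(k_0)|\ge n^{-2}$ for all $j\le n$. Almost every $k_0$ is $n$-tame for all large $n$.

**Lemma 6.** *Let $k_0$ be $n$-tame, and let $J\ni k_0$ be an interval with $|J|\asymp n^{-20}/|D_n(k_0)|$. Then $|p_n(J)|\asymp n^{-20}$, and $S_n(k)$ varies by $O(n^{-17})$ on $J$.*

*Moreover, $k$ uniform in $J$ can be coupled with $x$ uniform in $p_n(J)$ so that, outside an event of probability $O(n^{-17})$,*
$$p_{n+j}(k)=f_{k_0}^j(x)\,\big(1+O(e^{-cn})\big)\qquad(0\le j\le n^{0.9}).$$

*Proof.* By (H1), $|D_j|\le C|D_n|$ for $j\le n$. Induction on $j$ shows that $p_j$ varies by $O(n^{-20})$ on $J$, and that $D_j(k)/D_j(k_0)=1+O(n^{-17})$. This gives the first two claims. It also shows that $p_n'$ is constant on $J$ up to a factor $1+O(n^{-17})$. So we can take $x=p_n(k)$ outside an event of probability $O(n^{-17})$.

Every iterate of $x$ has density at most $Cn^{20}$. With probability $1-O(n^{-19})$, its first $n$ iterates therefore stay $n^{-40}$ away from $0$. Along such an orbit, errors grow by a factor of at most $Cn^{40}$ per step. Since $|k-k_0|\le C\lambda^{-n}$, they remain exponentially small for $n^{0.9}$ steps. ∎

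By Lemma 4, after $\lceil\log^2n\rceil$ steps the density of the iterate of $x$ is within $n^{-20}$ of $h$.

**Proposition 7.** *Let $k$ be uniform in $K$. On an enlarged probability space there is a Brownian motion $W$ such that, almost surely,*
$$S_n(k)=nm(k)+W(\sigma^2(k)n)+O(n^{0.42}).$$

*Proof.* Put $N_i=i^3$ and $g_i=\lceil\log^2N_i\rceil$. Partition $K$ into the maximal dyadic intervals on which every $p_j$ with $j\le N_i$ varies by at most $N_i^{-20}$. These finite partitions generate an increasing sequence of $\sigma$-algebras $\mathcal F_i$.

Choose a reference point in each cell, $N_i$-tame if possible, and let $k_i$ be the reference point of the cell containing $k$. The estimates in the proof of Lemma 6 show that a cell with a tame reference point has the length required in that lemma. Define the $\mathcal F_{i+1}$-measurable variable
$$U_i=\sum_{N_i+g_i\le j<N_{i+1}}\big(\log|p_j(k_{i+1})|-m(k_i)\big).$$
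Replace it by $0$ if $k_i$ is not tame or if its modulus exceeds $i^{1.1}$.

Condition on a cell with $k_i$ tame. By Lemma 6, the sum can be coupled with a centred stationary Birkhoff sum $Y$ for $f_{k_i}$, of length $N_{i+1}-N_i-g_i$. The two differ by $O(N_i^{-9})$, outside an event of probability $O(N_i^{-9})$. This event includes the possibility that one of the points is within $N_i^{-10}$ of $0$.

Lemma 4 gives $\mathbb Ee^{uY}\le Ce^{Cu^2i^2}$ for small real $u$. It follows that
$$\mathbb E(U_i|\mathcal F_i)=O(1),\qquad\mathbb E(U_i^4|\mathcal F_i)=O(i^4),$$
$$\operatorname{Var}(U_i|\mathcal F_i)=\sigma^2(k_i)(N_{i+1}-N_i)+O(g_i).$$
The same tail bound and the Borel–Cantelli lemma show that, almost surely, only finitely many $U_i$ are replaced by $0$. They also show that the centred partial sums within the $i$th block are $O(i^{1.1})$.

Apply Skorokhod's embedding [9], cell by cell, to the martingale differences $U_i-\mathbb E(U_i|\mathcal F_i)$. It represents their partial sums as $W(t_i)$. The increments of $t_i$ have conditional mean $\operatorname{Var}(U_i|\mathcal F_i)$ and conditional second moment $O(i^4)$. The martingale strong law and Lemma 4(ii) give
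$$t_i=\sigma^2(k)N_i+O(i^{2.51}).$$
Hence $W(t_i)=W(\sigma^2N_i)+O(N_i^{0.42})$.

By Lemma 5, the omitted gaps contribute $O(i\log^3i)$ in total. The conditional means contribute $O(i)$, and the changes of reference point contribute $O(1)$. Interpolating within blocks completes the proof. ∎

## 5. Analysis of the stability of cycling chaos

### 5.1 A single passage

If step (1) leads to an exit, that exit has $a\le\gamma_2+(1+\delta_2)\log\alpha<0$. We use coordinates $e=(\xi,a,b)$ on
$$E=\{\xi<a<0,\ \xi\le\log\alpha,\ L\ge L_*\},$$
with $L_*$ large. The switch sends $e$ to $(k+w,a_0,b_0)$, where $w=e^{-\ell}$ and
$$\ell=\delta_6L+\delta_1|a|-\gamma_6,\qquad a_0=\gamma_4+\xi+\delta_2a-\delta_4L\le\gamma_4-\delta_4L.$$

Suppose the next exit $e'=R(e)$ comes after $n$ steps (1). Write $x_j=f^j(k+w)$ and $S_n=S_n(k+w)$. Then $\xi'=\log|x_n|$ and
$$a'=a_0+n\gamma_2+\delta_2S_n,\qquad L'=\delta_5L+\delta_3|a|-\gamma_5+n|\gamma_3|+\delta_3|S_n|.\tag{5}$$
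In particular, $L+\ell+n\le CL'$.

The Jacobian of $R$ is
$$|\det DR|=\Delta\,w\,|(f^n)'(k+w)|\,e^{-\xi'},\qquad\Delta=r|\delta_5-\delta_6|\ne0.$$
Both (1) and (2) are local diffeomorphisms off a null set, so preimages of null sets are null.

**Lemma 8.** *Fix $\eta>0$ and put $n_1=\lfloor(1-\eta)\ell/\hat\chi\rfloor$. For large $\ell$ and all $j\le n_1$, the map $f^j$ is monotone on $[k,k+w]$, and*
$$|x_j/p_j-1|\le e^{-\eta\ell/2},\qquad S_j(k+w)=S_j(k)+o(1),\qquad(f^j)'(k+w)=D_j(1+o(1)).$$

*Proof.* Since $\hat m$ exists, $\log|D_j|=j\hat\chi+o(j)$ and $\log|p_j|=o(j)$. So $2w|D_j/p_j|\le e^{-\eta\ell/2}$ for $j\le n_1$.

Suppose the first estimate holds on $[k,k+w]$ at all times before $j$. Summing it gives the other two at time $j$, with errors $O(\ell e^{-\eta\ell/2})$. Then $|x_j-p_j|\le2w|D_j|$, which closes the induction. ∎

Fix a small $\varepsilon>0$, and put
$$\bar S=\hat m\min(n,\ell/\hat\chi)+m(n-\ell/\hat\chi)_+.$$
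Call a passage *good* if $|\xi|$, $|\xi'|$ and $|S_n-\bar S|$ are all at most $\varepsilon L'$, and *bad* otherwise. With $q=(1-\delta_1)/2$, give it the weight
$$\mathcal W=\frac{e^{(1-q)(\xi-\xi')}}{|\det DR|}=\frac{e^{q(\xi+\xi')}}{\Delta}\cdot\frac{e^{\delta_1\xi}}{w|(f^n)'(k+w)|}.\tag{6}$$

**Lemma 9.** *There is $c=c(\varepsilon)>0$ with the following property. For every $\eta'>0$, if $L_*$ is large enough, then for almost every $e'\in E$:*

*(i) if $\theta\le1$, the passages from $E$ to $e'$ have total weight at most $e^{\eta'L'}$, and the bad ones have total weight at most $e^{-cL'}$;*

*(ii) for any $\theta$, if $|\xi'|>\varepsilon L'$, the total weight is at most $e^{-cL'}$.*

*Proof.* Given $e'$, a passage is determined by $n$ and $w$. Group the passages by $n$ and $\lfloor\ell\rfloor$. There are $O(L'^2)$ groups. Apply Lemma 8 with $\lfloor\ell\rfloor$ in place of $\ell$, and with $\eta$ much smaller than $\eta'$ and $\varepsilon^2$. We estimate the last factor of (6).

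Suppose $n\ge n_1$. Within a group, $w\mapsto x_{n_1}$ is injective and $w|(f^{n_1})'|\ge e^{-2\eta\ell}$. For small real $u$, Lemma 4 gives
$$\sum\frac{e^{u(S_n-S_{n_1})}}{w|(f^n)'|}\le2e^{2\eta\ell}\|\mathcal L_u^{n-n_1}1\|_\infty\le Ce^{2\eta\ell+(n-n_1)(mu+Cu^2)}.$$
Taking $u=0$ bounds the sum by $e^{C\eta L'}$.

Next, $S_{n_1}+(n-n_1)m=\bar S+O(\eta\ell)$. Taking $u$ to be a small multiple of $\pm\varepsilon$, we find that the terms with $|S_n-\bar S|>\varepsilon L'$ contribute at most $e^{-c\varepsilon^2L'}$.

Suppose $n<n_1$. The group has at most one member, and both $\xi'$ and $S_n-\bar S$ are $o(\ell)$. So this case does not arise in (ii). The exit condition $a'>\xi'$ gives $n\hat\Lambda_e\ge\delta_4L-o(\ell)$. If $\theta\le1$, this implies $n\hat\chi\ge\delta_6L-o(\ell)$. Therefore
$$w|(f^n)'|\ge e^{-\delta_1|a|-o(\ell)}\ge e^{\delta_1\xi-o(\ell)},$$
and the last factor of (6) is at most $e^{o(\ell)}$.

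In both cases, if $|\xi|$ or $|\xi'|$ exceeds $\varepsilon L'$, the first factor of (6) supplies a further $e^{-q\varepsilon L'}$. Summing over the groups proves the lemma. ∎

### 5.2 Rate of approach to the cycle

We now prove Theorem 1. For a function $v$ on $E$, put
$$\mathcal Kv(e')=\sum_{e\in E,\ R(e)=e'}\mathcal W\,v(e),$$
and split $\mathcal K=\mathcal K_g+\mathcal K_b$ into good and bad passages. If exits have density $e^{(1-q)\xi}v$, the next exits that lie in $E$ have density $e^{(1-q)\xi}\mathcal Kv$. Note that $e^{(1-q)\xi-\zeta L}$ is integrable on $E$ for every $\zeta>0$.

**The case $\theta\le1$.** For $i=e,c$ put
$$Y_i(t)=\hat\Lambda_i\min(t,\tau)+\Lambda_i(t-\tau)_+.$$
In a good passage, $a$ and $a'$ are $O(\varepsilon L')$. With $t=n/L$, equation (5) gives
$$Y_e(t)=\delta_4+O(\varepsilon L'/L),\qquad L'/L=\delta_5-Y_c(t)+O(\varepsilon L'/L).$$
The second relation shows that $L'/L\le C(1+t)$, so $|Y_e(t)-\delta_4|\le C\varepsilon(1+t)$.

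If $\Lambda_e<0$ and $\theta<1$, then $\delta_4-Y_e(t)\ge c(1+t)$, so there are no good passages. If $\Lambda_e>0$, then $Y_e-\delta_4$ has a single zero $t_*=\tau+(\delta_4-\tau\hat\Lambda_e)/\Lambda_e$, and $|Y_e(t)-\delta_4|\ge c|t-t_*|$. Every good passage then satisfies
$$n/L=t_*+O(\varepsilon),\qquad L'/L=\rho_*+O(\varepsilon).\tag{7}$$

For part (b), take $v=e^{-\zeta L}$ with $\zeta=c/2$, where $c$ comes from Lemma 9. Any good passage has $L\ge(1+c_1)L'$ for a fixed $c_1>0$. Hence
$$\mathcal K_gv\le e^{(\eta'-c_1\zeta)L}v,\qquad\mathcal K_bv\le e^{-cL/2}v.$$
For small $\eta'$ and large $L_*$, we get $\mathcal Kv\le v/2$. The exits that remain in $E$ for $j$ passages therefore have weighted measure at most $C2^{-j}$. Every orbit in $\mathcal B$ eventually remains in $E$, so $\mathcal B$ is null.

For part (a), take $v=e^{\zeta L}$. Since $L\le CL'$ always holds, for small $\zeta$ we have $\mathcal K_bv\le e^{-cL/2}$. Good passages now have $L\le(1-c_1)L'$, so again $\mathcal Kv\le v/2$ for small $\eta'$ and large $L_*$.

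Let $\nu$ be the measure with density $e^{(1-q)\xi}v$. The integral, with respect to $\nu$, of the number of bad passages made within $E$ is
$$\sum_{j\ge0}\int_Ee^{(1-q)\xi}\mathcal K_b\mathcal K^jv\le2\int_Ee^{(1-q)\xi-cL/2}<\infty.\tag{8}$$
So almost every orbit in $\mathcal B$ has only finitely many bad passages. Letting $\varepsilon\to0$ along a sequence in (7) gives $n_{j+1}/n_j\to\rho_*$.

Almost every passage terminates, by the ergodic theorem and $\Lambda_e>0$. Good passages increase the depth. So if the initial depth exceeds $CL_*$, the first bad passage, if there is one, ends in $E$ and is counted in (8). The exits of such depth that are not in $\mathcal B$ therefore have finite $\nu$-measure.

Lebesgue measure in the original amplitudes has density $e^{\xi+a-L}$, which is at most $e^{-(1+\zeta)L}$ times that of $\nu$. The exits outside $\mathcal B$ with $L\ge L_0$ thus have measure $O(e^{-(1+\zeta)L_0})$. All exits with $L\ge L_0$ have measure comparable to $e^{-L_0}$. This proves (a).

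**The case $\theta>1$.** Suppose $|\xi|\le\varepsilon L$, with $\varepsilon$ and $\eta$ small. By Lemma 8, the next exit occurs before time $n_1$, and
$$n=\delta_4L/\hat\Lambda_e+O(\varepsilon L),\qquad\xi'=o(L),\qquad L'=\hat\rho L+O(\varepsilon L).$$
So the condition $|\xi|\le\varepsilon L$ persists while the orbit remains in $E$.

If $\hat\rho>1$, all such exits lie in $\mathcal B$, and $n_{j+1}/n_j\to\hat\rho$. The other exits with $L\ge L_0$ form a proportion $O(e^{-\varepsilon L_0})$. If $\hat\rho<1$, no orbit in $\mathcal B$ has such an exit at a late time.

It remains to consider orbits that stay in $E$ with $|\xi|>\varepsilon L$ at every exit. They form a null set, by Lemma 9(ii) and the argument above with $v=e^{-cL/2}$. This completes the proof of Theorem 1. ∎

### 5.3 Location of the bifurcations

We now prove Theorem 2. Proposition 7 gives $\hat m=m$ for almost every $k$. Then $\rho_*=\rho$ when $\Lambda_e>0$, and $\theta<0$ when $\Lambda_e<0$. Theorem 1 gives the thresholds in (a).

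Take a typical $k_0$, and intervals $J$ centred at $k_0$ as in Lemma 6. Put $n'=n+\lceil\log^2n\rceil$. For $k$ uniform in $J$, the law of $p_{n'}(k)$ converges to the natural measure of $f_{k_0}$. This measure charges every interval in the core.

By the Lebesgue density theorem, the separatrix is therefore dense in the core for almost every $k$. Along an orbit in $\mathcal B$, the quantities $w$, $e^{a_0}$ and $e^{b_0}$ tend to zero. The orbit thus accumulates on every $p_j$, and hence on the whole core. This proves (a).

For (b), let $z(k)$ be a point of one of the two periodic orbits of Section 2.3. The continuous function $p_{n'}-z$ takes both signs on $J$. So the separatrix lands on this orbit for a dense set of $k$, and $\hat m$ is then the average over the orbit.

Near any given $k$, at least one of the two averages differs from $m$. At $\beta=\beta_c(\hat m)$ we have
$$\theta=\frac{\delta_6|\hat\Lambda_c|}{(1-\delta_5)\hat\chi}>1.\tag{9}$$
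Hence $\rho_*=\hat\rho$ for nearby $\beta$, and Theorem 1 gives (b). ∎

## 6. Analysis of the resonance

Put $A_n=n\gamma_2+\delta_2S_n(k)$ and $B_n=n\gamma_3+\delta_3S_n(k)$. The resonance is governed by
$$Z_n=A_n+\frac{\delta_4B_n}{1-\delta_5}=dn+s\,(S_n(k)-nm),\tag{10}$$
where
$$d=\frac{\Lambda_e(1-\rho)}{1-\delta_5},\qquad s=\delta_2+\frac{\delta_3\delta_4}{1-\delta_5}=\frac{2\beta\delta_5}{1-\delta_5}-1.$$

At $\beta=\beta_c$ we have $d=0$ and $s\Lambda_c=\delta_2\gamma_3-\delta_3\gamma_2>0$, so $s<0$. When $\hat m=m$, (H4) and (9) give $\theta>1$. By (H4), the increments of $A_n$ are at least some $c_0>0$. Fix $0<c_*<\min(c_0,\log\lambda)$.

### 6.1 Stable periodic orbits

Let $\beta=\beta_c$. Call $n$ an *$(M,H)$-time* if
$$|Z_n|\le M,\qquad|p_{n-i}|\ge e^{-M-c_*i}\quad(1\le i\le n),$$
$$e^{-H-2}\le|p_n|\le e^{-H},\qquad D_np_n<0.$$

**Lemma 10.** *For each $M$ there is $H_0(M)$, independent of $k$, with the following property. If $H\ge H_0(M)$ and $\hat m=m$, then for every sufficiently large $(M,H)$-time $n$, the map $R$ has a hyperbolic stable fixed point with passage time $n$.*

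*Proof.* Consider a switch followed by exactly $n$ steps (1). If we set $w=0$, this is an affine map with linear part
$$J_0=\begin{pmatrix}0&0&0\\1&\delta_2&\delta_4\\0&\delta_3&\delta_5\end{pmatrix}.$$
By (3), its eigenvalues are $0$, $\delta_5(1+\beta)$ and $-1$. The second lies in $(0,1)$ because $s<0$. The affine fixed point has
$$\xi=\log|p_n|,\qquad(1-s)a=\xi+Z_n+O(1),\qquad L=n\Lambda_e/\delta_4+o(n).$$

Since $\theta>1$, Lemma 8 applies on a unit ball about this point. There the true map differs from the affine one by $O(e^{-cn})$ in $C^1$. So it has a fixed point exponentially close by.

As $1-s>1$, for large $H$ we have $\xi+1<a<-M-1$. At $i\ge1$ steps before the exit, the second coordinate is at most $a-c_0i+o(1)$, which is less than $\log|x_{n-i}|$. So the switch does occur at time $n$ and not before, and we have a fixed point of $R$.

Its stability depends on the eigenvalue near $-1$. We have $DR=J_0+VU^{\mathsf T}$, where $U=(0,\delta_1,\delta_6)$, $V=(X,\delta_2Q,\delta_3Q)$ and
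$$X=\frac{w(f^n)'(k+w)}{x_n},\qquad Q=w\sum_{j<n}\frac{(f^j)'(k+w)}{x_j}.$$
The matrix $\mathrm{Id}+J_0$ is singular, with adjugate
$$(0,1,-r)^{\mathsf T}\,(-1-\delta_5,\ 1+\delta_5,\ -\delta_4).$$
The formula for the determinant of a rank-one perturbation gives, exactly,
$$\det(\mathrm{Id}+DR)=-\delta_3(X+Q).$$

By (H1) and $c_*<\log\lambda$, we have $|Q|\le Ce^Mw|D_n|$. On the other hand $|X|\ge\frac12e^Hw|D_n|$. For large $H$ the sign is therefore that of $-X$, which is positive because $D_np_n<0$. So the eigenvalue near $-1$ is greater than $-1$, and the fixed point is stable. ∎

**Lemma 11.** *For almost every $k$ there are integers $M$ and $H\ge H_0(M)$ for which there are infinitely many $(M,H)$-times.*

*Proof.* Fix a typical $k_0$. By Proposition 7 and the recurrence of Brownian motion, $Z_n(k_0)=O(n^{0.42})$ along an infinite sequence of $n$. For such $n$, take $J$ centred at $k_0$ as in Lemma 6, and put $N=\lfloor n^{0.9}\rfloor$.

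We find $M$ and $H$, independent of $n$, such that a fixed proportion of $J$ has an $(M,H)$-time in $[n+N/2,n+N]$. There are only countably many choices of $M$ and $H$, so the lemma then follows from the Lebesgue density theorem.

We work with $f=f_{k_0}$. Let $\phi$ be the uniform density on $p_n(J)$, so that $\|\phi\|_{BV}\le Cn^{20}$. Put $x_j=f^j(x)$ and
$$z_j(x)=Z_n(k_0)+s\,(S_j(x)-jm).$$

*Step 1: local estimates.* We use the Fourier method for local limit theorems, as in [13]. Choose a Schwartz function $\psi\ge0$, with $\psi\ge1$ on $[-1,1]$, whose Fourier transform $\tilde\psi$ is supported close to $0$. Then
$$\mathcal L^j\big(\phi\,\psi(z_j-z)\big)=\frac1{2\pi}\int\tilde\psi(t)\,e^{it(Z_n-z-sjm)}\,\mathcal L^j_{ist}\phi\,dt.$$

Let $N/4\le j\le N$. Since $\sigma>0$, the range $|t|>j^{-1/2}\log n$ contributes $O(n^{20}e^{-c\log^2n})$.

In the remaining range, $\Pi_{ist}\phi=h+o(1)$. To see this, put $g=\lceil\log^2n\rceil$. The iterates of $x$ have densities at most $Cn^{20}$, so $\int\phi|S_g|\le Cg\log n$. Hence $\int\mathcal L_{ist}^g\phi=1+o(1)$. Lemma 4 then gives $\int\Pi_{ist}\phi=1+o(1)$, and the range of $\Pi_{ist}$ is spanned by a function close to $h$.

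Uniformly in $z$, we obtain
$$\mathcal L^j\big(\phi\,1_{\{|z_j-z|\le1\}}\big)\le Cj^{-1/2}.\tag{11}$$
The same bound holds for all $j\ge1$ with $1_I$ in place of $\phi$.

For $z=0$, the estimate $Z_n=o(N^{1/2})$ gives
$$\mathcal L^j\big(\phi\,\psi(z_j)\big)=(2\pi s^2\sigma^2j)^{-1/2}\Big(h\int\psi+o(1)\Big).$$
We remove the tails of $\psi$ using (11), and apply Lemma 4(iii). For a fixed large $M_1$ and almost every $y$ near $0$, this gives
$$\mathcal L^j\big(\phi\,1_{\{|z_j|\le M_1\}}\big)(y)\ge cN^{-1/2}\qquad(N/2\le j\le N).\tag{12}$$

*Step 2: removing close approaches to $0$.* Put $\eta_i=e^{-M_2-c_*i}$. Consider the preimages in (12) for which $|x_{j-i}|<\eta_i$.

For $1\le i\le j/2$, fix $x_{j-i}$ and apply (11) to the first $j-i$ steps. These preimages contribute at most
$$CN^{-1/2}\,\|\mathcal L^i1_{\{|x|<\eta_i\}}\|_\infty\le CN^{-1/2}\eta_i^{1-\delta_1}.$$
For $j/2<i\le j$, they contribute at most $Cn^{20}\eta_i^{1-\delta_1}$.

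So for a fixed large $M_2$, (12) still holds, with a smaller $c$, after all these preimages are removed. Set $M=M_1+M_2+2$, taking $M_1$ and $M_2$ to be integers.

*Step 3: choosing the sign.* Take $y$ very close to $0$. Since $c_*<\log\lambda$, each remaining inverse branch extends to a neighbourhood of $0$ whose size depends only on $M_2$. On this neighbourhood, $z_j$ and $\sum_{i\ge1}\log|x_{j-i}|$, as well as each term of this sum, vary by at most $1$. In particular, the distortion is bounded. At most two branches cross an end of $p_n(J)$, and their mass is exponentially small in $j$.

Fix a large integer $H\ge H_0(M)$. In each branch, keep the points for which
$$e^{-H-3/2}<|x_j|<e^{-H-1/2},\qquad D_n(k_0)\,(f^j)'(x)\,x_j<0.$$
The second condition selects one of two symmetric intervals for $x_j$. The resulting event $E_j$ has probability at least $cN^{-1/2}$, where $c$ depends on $M$ and $H$.

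*Step 4: a second moment estimate.* On $E_j$ we have $|z_j|\le M_1+1$. Applying (11) first to $\phi$ and then to $1_I$ gives
$$\mathbb P(E_j\cap E_{j'})\le CN^{-1/2}(j'-j)^{-1/2}\qquad(j<j').$$
The number of events $E_j$, $N/2\le j\le N$, that occur therefore has mean at least $cN^{1/2}$ and second moment at most $CN$. By the Cauchy–Schwarz inequality, it is positive with probability at least $c$.

Finally, use the coupling of Lemma 6. With Lemma 4(ii), it shows that $Z_{n+j}(k)$, computed at $\beta_c(m(k))$, equals $z_j+o(1)$. For indices before $n$, tameness gives the required lower bound on the separatrix, because $j\ge N/2$. So, outside an event of probability $o(1)$, the event $E_j$ makes $n+j$ an $(M,H)$-time for $k$. ∎

Lemmas 10 and 11 give the periodic orbits of Theorem 3(a).

### 6.2 Loss of stability and the longest period

Let $k$ be typical. The following estimates are uniform for $\beta$ near $\beta_c$.

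By Lemmas 5 and 8, an exit of large depth with $|\xi|\le\varepsilon L$ is followed by one with $|\xi'|\le3\log L'$. For an exit in $\mathcal T$, both $a$ and $a'$ are $O(\log L)$. So (5) gives
$$A_n=\delta_4L+O(\log L),\qquad L'=\delta_5L-B_n+O(\log L).$$
Consecutive passage times $n$ and $n'$ therefore satisfy
$$A_{n'}=\delta_5A_n-\delta_4B_n+O(\log n)=A_n-(1-\delta_5)Z_n+O(\log n).\tag{13}$$

The sequences $A_n$ and $\delta_5A_n-\delta_4B_n$ are increasing, with increments bounded below. For large $j$, equation (13) has two consequences.

- If $Z_j\ge\log^2j$, then $n\le j$ implies $n'<j$. We call $j$ an *upper barrier*.
- If $Z_j\le-\log^2j$, then $n\ge j$ implies $n'>j$. We call $j$ a *lower barrier*.

At $\beta=\beta_c$, Proposition 7 and the law of the iterated logarithm give arbitrarily large upper barriers. So every orbit that remains in $\mathcal T$ has bounded depth. By Section 5.2, almost every orbit in $\mathcal B$ eventually remains in $\mathcal T$. Hence $\mathcal B$ is null, which completes the proof of Theorem 3(a).

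For (b), note that $d$ is affine in $\beta$ and that $\partial d/\partial m=s$. Differentiating $d(\beta_c(m),m)=0$ gives
$$d=-s(\beta_c)\,\epsilon/\beta_c'(m).$$
Put $\Omega=s^2\sigma^2/d^2$, so that $\Omega\sim\sigma^2\beta_c'(m)^2/\epsilon^2$. With $n=\Omega t$, equation (10) and Proposition 7 give
$$\frac{|d|}{s^2\sigma^2}\,Z_n=t\operatorname{sgn}d+\widetilde W(t)+o(1+t),\tag{14}$$
uniformly in $t$, where $\widetilde W$ is a Brownian rescaling of $W$. On this scale the barrier threshold $\log^2n$ is also $o(1+t)$.

The process $\epsilon W(t/\epsilon^2)$ is asymptotically determined by the increments of $W$ after any fixed time. It is therefore asymptotically independent of $k$; this is Rényi's mixing property [6]. So, although the scale $\Omega$ depends on $k$, the process $\widetilde W$ converges in distribution to a standard Brownian motion, in the norm $\sup_t|\cdot|/(1+t)$.

Let $\Gamma$ be the last zero of the limiting process $\pm t+\widetilde W(t)$. By time inversion, $1/\Gamma$ is the first time that a Brownian motion reaches level one. So $\Gamma$ is distributed as the square of a standard normal variable. Moreover, the process changes sign infinitely often in every left neighbourhood of $\Gamma$.

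Realise the convergence almost surely, and fix $\eta>0$. For small $\epsilon$, every integer above $(1+\eta)\Gamma\Omega$ is a barrier: an upper one if $d>0$, and a lower one if $d<0$. In the first case, passage times fall below this level and stay there. In the second, an orbit that exceeds this level has unbounded depth. So $N_{\max}\le(1+\eta)\Gamma\Omega+1$.

Conversely, (14) gives a lower barrier followed by an upper barrier in $((1-\eta)\Gamma\Omega,\Gamma\Omega)$, separated by a distance of order $\Omega$. The exits in $\mathcal T$ whose passage times lie between them form a forward invariant set with non-empty interior. So $N_{\max}\ge(1-\eta)\Gamma\Omega$.

Letting $\eta\to0$ proves Theorem 3(b). ∎

## 7. Discussion

For the map, the scenario of [3] holds at almost every Lorenz parameter, over the whole range from blowout to resonance. The natural measure gives the right index there because the separatrix is typical for it. When the separatrix has a different average, the index is (4).

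The resonance does not produce a single branch of attractors. Fluctuations of the separatrix average over $n$ steps have size $n^{-1/2}$, and they compete with a drift of size $|\beta-\beta_c|$. This produces attractors on both sides of the resonance, with passage times up to order $(\beta-\beta_c)^{-2}$.

The stable orbits of Lemma 10 have one multiplier exponentially close to $-1$, as a consequence of (3). Each is thus surrounded by orbits that nearly repeat after two switches and converge very slowly. This may help to explain the many apparently periodic orbits reported in [3].

Our results concern the map, and we have not proved the corresponding statements for the ninth-order differential equation. The statements for almost every $k$ hold on an interval about the value used in [3], but they do not decide any individual value. We have also not treated the blowout point $\Lambda_e=0$ itself.
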